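\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Optimal Samorodnitsky inequalities for quantum states,\\
negative correlations and symmetric channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Samorodnitsky's inequality bounds the order-$q$ Rényi divergence of a noisy distribution by the average divergence of its marginals on a random set of coordinates of density $\lambda$. Abawonse, Hązła and O'Donnell found the optimal $\lambda$ on every finite product space, for $q\ge2$ and positively correlated noise.

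We prove the inequality for quantum states under depolarizing noise, with an arbitrary reference system, and we find the optimal $\lambda$ for every $q\in[1,\infty]$. The classical inequality is the diagonal case. At $q=1$ we obtain the exact complete strong data processing and modified log-Sobolev constants of the depolarizing channel. For classical distributions, we also determine the optimal $\lambda$ for all negative correlations and for a class of channels that contains all fully symmetric ones.
\end{abstract}

\section{Introduction}

Let $\mu$ be a fully supported distribution on a finite set $\Omega$ with $|\Omega|\ge2$, and let $\mu^*=\min_x\mu(x)$. The noise operator $T_\rho$ acts in each coordinate of $\Omega^n$ by $f\mapsto\rho f+(1-\rho)\EE f$. It preserves nonnegativity exactly when $-\frac{\mu^*}{1-\mu^*}\le\rho\le1$. \emph{Samorodnitsky's inequality} is the statement that
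\begin{equation}\label{eq:sam}
\ln\|T_\rho f\|_q\le\EE_{S\sim\lambda}\ln\|\EE(f|S)\|_q
\qquad\text{for all }f:\Omega^n\to[0,\infty)\;,
\end{equation}
where $S$ contains each coordinate independently with probability $\lambda$. Samorodnitsky proved it on the uniform boolean cube~\cite{Sam19}, and found the least valid $\lambda$ there for integer $q\ge2$~\cite{Sam20}.

For $k>1$ and $-\frac1{k-1}\le t\le1$, put
\begin{equation}
L_q(k,t)=\frac1{q-1}\ln\Big(\tfrac1k\big(1+(k-1)t\big)^q+\big(1-\tfrac1k\big)(1-t)^q\Big)\;,
\end{equation}
with $q=1,\infty$ defined by limits. The main theorem of Abawonse, Hązła and O'Donnell~\cite{AHO25} says that for $q\ge2$ and $0<\rho<1$ the least valid $\lambda$ in~\eqref{eq:sam} is $L_q(k,\rho)/\ln k$, where $k=1/\mu^*$. They ask about $q<2$, about $\rho<0$, and about other operators. We address these questions, and we remove the assumption of commutativity.

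To treat classical and quantum systems together, fix a partition of $\Omega$ into \emph{blocks}. Let $\cA$ be the algebra of block diagonal matrices on $\mathbb C^\Omega$, let $\sigma=\mathrm{diag}(\mu)$, and define the \emph{index}
\begin{equation}\label{eq:index}
k=\max_{\text{blocks }I}\ \sum_{i\in I}\frac1{\mu(i)}\ \ge 2\;.
\end{equation}
Singleton blocks describe a classical symbol, and then $k=1/\mu^*$. A single block describes a qudit, and then $k=\tr\sigma^{-1}$, which is $d^2$ for the maximally mixed state in dimension $d$.

A \emph{reference system} $R$ is a full matrix algebra of any finite size. A \emph{state} is a positive semidefinite matrix of trace one. On a state $\omega\in\cA^{\otimes n}\otimes R$, the operator $T_\rho$ applies the depolarizing map $M\mapsto\rho M+(1-\rho)(\tr M)\sigma$ to each copy of $\cA$. We write $\omega_{SR}$ for the marginal on $R$ and the copies in $S$. For a positive definite state $\tau$, the sandwiched Rényi divergence is
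\[
D_q(\omega\|\tau)=\frac1{q-1}\ln\tr\Big(\tau^{\frac{1-q}{2q}}\,\omega\,\tau^{\frac{1-q}{2q}}\Big)^q\;.
\]
Its limits at $q=1$ and $q=\infty$ are the relative entropy and the max-relative entropy.

\begin{theorem}[Quantum Samorodnitsky inequality]\label{thm:main}
Let $q\in[1,\infty]$ and $\rho\in[0,1]$, or let $q\in[1,2]$ and $\rho\in[-\frac1{k-1},0]$. Put
\begin{equation}\label{eq:lambda}
\lambda=\lambda(q,k,\rho)=\sup_{0<t\le1}\frac{L_q(k,\rho t)}{L_q(k,t)}\;.
\end{equation}
Then for every $n$, every reference system $R$ with a positive definite state $\tau$, and every state $\omega\in\cA^{\otimes n}\otimes R$,
\begin{equation}\label{eq:main}
D_q\big(T_\rho\omega\,\|\,\sigma^{\otimes n}\otimes\tau\big)\le
\EE_{S\sim\lambda}D_q\big(\omega_{SR}\,\|\,\sigma^{\otimes S}\otimes\tau\big)\;.
\end{equation}
For every $\mu$ and every partition, this statement is false for any smaller $\lambda$, already when $n=1$. If $q\ge2$ and $\rho\ge0$, then $\lambda=L_q(k,\rho)/\ln k$.
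\end{theorem}

For singleton blocks, trivial $R$ and $q>1$, inequality~\eqref{eq:main} is~\eqref{eq:sam}, and $\lambda$ is still optimal. So Theorem~\ref{thm:main} contains the inequality of~\cite{AHO25}. It also shows that the same constant works for matrix-valued functions.

Our second theorem concerns other classical operators. Let $U\sim\mu$ be sent through a channel with finitely valued output $V$. Write $\pi(x)=\Pr[U=x\mid V]$ for the random posterior, and let $Kf=\EE[f(U)\mid V]$. A \emph{density} is a function $f\ge0$ with $\EE f=1$. For a nonconstant density let $Q(f)=\ln\|Kf\|_q/\ln\|f\|_q$, and let $\eta_q=\sup_fQ(f)\le 1$. Thus $\eta_q$ is the least $\lambda$ such that
\begin{equation}\label{eq:K1}
\|Kf\|_q\le\|f\|_1^{1-\lambda}\|f\|_q^\lambda\qquad\text{for all }f\ge0\;.
\end{equation}

\begin{definition}
A channel is \emph{neutral} if, for all $x\ne x'$, the vector $(\pi(z))_{z\ne x,x'}$ has the same law given $U=x$ as given $U=x'$. It is \emph{$q$-balanced} if, for every $B\subseteq\Omega$, the value $\EE[\pi(B)^{q-1}\mid U=x]$ is the same for all $x\in B$.
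\end{definition}

Neutral channels are $q$-balanced for every $q$, because $\pi(B)=1-\sum_{z\notin B}\pi(z)$. The operator $T_\rho$ is neutral for every $\mu$ and both signs of $\rho$. Indeed, $\pi=\rho\delta_V+(1-\rho)\mu$, and an output $z\ne x,x'$ is equally likely under $x$ and $x'$. All binary-input channels are neutral. So are all \emph{fully symmetric} channels, meaning that the law of $\pi$ is invariant under permutations of $\Omega$.

\begin{theorem}\label{thm:channels}
For a nonempty $A\subseteq\Omega$, let $u_A=1_A/\mu(A)$.
\begin{enumerate}
\item[(a)] If $2\le q<\infty$ and the channel is $q$-balanced, then $\eta_q=\max_{\emptyset\ne A\subsetneq\Omega}Q(u_A)$. If also $0<\eta_q<1$, only multiples of indicator functions attain equality in~\eqref{eq:K1} with $\lambda=\eta_q$.
\item[(b)] If $1<q\le2$ and the channel is neutral, then $\eta_q=\max_{x\in\Omega}\sup_{0<t\le1}Q(1-t+tu_{\{x\}})$.
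\end{enumerate}
In both cases, $\eta_q$ is the least $\lambda$ for which~\eqref{eq:sam} holds for all $n$ with $K^{\otimes n}$ in place of $T_\rho$.
\end{theorem}

Being $q$-balanced says that every indicator is a critical point of the ratio of the two sides of~\eqref{eq:K1}, among functions with the same support. By part (a), this first-order condition already forces the global maximum to be at an indicator. Some hypothesis is needed (Example~\ref{ex:channel}). Taking $K=T_\rho$ gives:

\begin{corollary}\label{cor:negative}
For $2\le q<\infty$ and $-\frac{\mu^*}{1-\mu^*}\le\rho\le1$, the least $\lambda$ for which~\eqref{eq:sam} holds for all $n$ is
\[
\max_{\emptyset\ne A\subsetneq\Omega}\frac{L_q(1/\mu(A),\rho)}{\ln(1/\mu(A))}\;.
\]
\end{corollary}

The case $q=\infty$, $\rho<0$ is in~\cite{AHO25}. Together with Theorem~\ref{thm:main}, the corollary therefore settles~\eqref{eq:sam} for every $\mu$, every $q>1$ and every admissible $\rho$. For $\rho<0$ and $2<q<\infty$, the answer can depend on more than $\mu^*$, and it can be too small for matrix-valued functions (Example~\ref{ex:negative}). In particular, Theorem~\ref{thm:main} does not extend to that range.

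\subsection{Earlier work and strong data processing inequalities}

\paragraph{Classical channels.}
The number $\eta_q$ is the strong data processing constant for the Rényi divergence. At $q=1$, the comparison with random marginals goes back to~\cite{Sam16,PW17}, and Gu and Polyanskiy~\cite{GP23} treat $T_\rho$ for uniform $\mu$. Jin, Esposito and Gastpar~\cite{JEG24} study $\eta_2$.

Vandenbroucque, Esposito and Gastpar~\cite{VEG26} prove three relevant results for arbitrary channels: \eqref{eq:K1} tensorizes, $\eta_\infty$ is attained at an indicator, and for $2\le q<\infty$ some maximizer of $Q$ vanishes at a point. The last result gives the formula in Theorem~\ref{thm:channels}(a) when $|\Omega|=2$. For larger alphabets it leaves an optimization over the boundary of the simplex. Our proof of part (a) builds on their method.

\paragraph{Quantum channels.}
Müller-Hermes, Stilck França and Wolf~\cite{MSW16} computed the modified log-Sobolev constant of the depolarizing channel without a reference system. A constant that is valid for all reference systems is called \emph{complete}. Brannan, Gao and Junge~\cite{BGJ22} used entangled states to show that the two constants can differ. Gao and Rouzé~\cite{GR22} bounded complete constants of general GNS-symmetric channels and semigroups in terms of the complete Pimsner--Popa index~\cite{PP86}, which here is~\eqref{eq:index}. Comparisons of quantum channels with erasure channels at $q=1$ are studied in~\cite{HRS22}. For the depolarizing channel, Theorem~\ref{thm:main} gives exact values.

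\begin{corollary}\label{cor:complete}
For $-\frac1{k-1}\le\rho\le1$, the least $\lambda$ such that
\[
D_1(T_\rho\omega\|\sigma\otimes\omega_R)\le\lambda\,D_1(\omega\|\sigma\otimes\omega_R)
\]
for all $R$ and all states $\omega\in\cA\otimes R$ is $\lambda(1,k,\rho)$. The complete modified log-Sobolev constant, that is, the largest $a$ such that $\lambda=\rho^a$ is valid for all $\rho\in(0,1)$, equals $\inf_{0<t<1}t\,\partial_t\ln L_1(k,t)$.
\end{corollary}

For a maximally mixed qudit, these are the constants of the classical noise operator on $d^2$ equally likely symbols.

\subsection{An application to quantum codes}

The case $q=2$ gives an analogue, for arbitrary quantum codes, of the weight distribution bounds for linear codes in~\cite{Sam19,AHO25}. Let $\Pi\neq0$ be an orthogonal projection on $(\mathbb C^d)^{\otimes n}$. For each of the $d^{2n}$ generalized Pauli operators $P$, put $b(P)=\tr(\Pi P\Pi P^*)/\tr\Pi$. Summing $b(P)$ by weight gives the dual Shor--Laflamme enumerator of the code~\cite{SL97}.

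\begin{corollary}\label{cor:codes}
For $0\le\lambda\le1$ and $z=\frac{d^{2\lambda}-1}{d^2-1}$,
\[
\ln\sum_Pb(P)z^{|\supp P|}\le\EE_{S\sim\lambda}\ln\sum_{\supp P\subseteq S}b(P)\;.
\]
\end{corollary}

\subsection{Proof strategy for Theorem~\ref{thm:main}}

Throughout, $\alpha=k-1$, and $X_\alpha$ is the mean-zero random variable with values in $\{-1,\alpha\}$. As in~\cite{AHO25}, we reduce to a problem about a mean-zero random variable $X\in[-1,\alpha]$. For matrices, this reduction uses Heinävaara's tracial joint spectral measure~\cite{Hei23}. (See~\cite{Sch26} for another use of that measure in quantum information.) For $q\ge2$ the worst case is $X_\alpha$. This was shown in~\cite{AHO25}, and we give a short proof of the inequality.

For $q<2$ the range of $X$ does not carry enough information, and we need to use the index a second time. The main step is to prove
\begin{equation}\label{eq:moments}
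\EE X_+^m\le\alpha^{m-1}\,\EE X_-^m\qquad(m=2,3,\dots)\;,
\end{equation}
where $X_\pm=\max(\pm X,0)$. We obtain this from a rank count for resolvents taken at several scales. We then show that under~\eqref{eq:moments} the worst case is a multiple $tX_\alpha$.

\subsection{Open directions}
\begin{itemize}
\item We do not determine the optimal constant for matrices when $q>2$ and $\rho<0$.
\item For qudits, our proof of optimality uses an entangled reference system. We do not determine the best constant that is valid for all $n$ when $R$ is trivial.
\end{itemize}

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:induction} reduces both theorems to one coordinate.
\item Section~\ref{sec:quantum} proves Theorem~\ref{thm:main} and Corollaries~\ref{cor:complete} and~\ref{cor:codes}.
\item Section~\ref{sec:channels} proves Theorem~\ref{thm:channels} and gives the two counterexamples.
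\end{itemize}

\section{The induction}\label{sec:induction}

We view $M\in\cA\otimes R$ as an $\Omega\times\Omega$ matrix with entries $M_{ij}\in R$. Thus $\omega_R=\sum_i\omega_{ii}$. The next lemma is the standard Pimsner--Popa bound.

\begin{lemma}\label{lem:index}
Every state $\omega\in\cA\otimes R$ satisfies $\omega\le k\,\sigma\otimes\omega_R$.
\end{lemma}

\begin{proof}
Both sides are block diagonal, so it suffices to test a vector $v=(v_i)_{i\in I}$ supported in one block. By the triangle inequality, $\omega_{ii}\le\omega_R$, and Cauchy--Schwarz,
\[
v^*\omega v\le\Big(\sum_{i\in I}(v_i^*\omega_Rv_i)^{1/2}\Big)^2
\le\Big(\sum_{i\in I}\frac1{\mu(i)}\Big)\sum_{i\in I}\mu(i)\,v_i^*\omega_Rv_i\;.\qedhere
\]
\end{proof}

Hence $T_\rho$ maps states to states for $-1/\alpha\le\rho\le1$. Also $0\le\lambda(q,k,\rho)\le1$. This follows from classical data processing, since $L_q(k,t)$ is the divergence of $T_t(1,0)$ from $(\frac1k,1-\frac1k)$ on the two-point space with the latter measure, and $T_\rho T_t=T_{\rho t}$.

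The induction is the one in~\cite{Sam19,AHO25,VEG26}.

\begin{lemma}\label{lem:induction}
Let $0\le\lambda\le1$. If~\eqref{eq:main} holds for $n=1$ and all $R,\tau,\omega$, then it holds for all $n$. If~\eqref{eq:K1} holds, then~\eqref{eq:sam} holds for all $n$ with $K^{\otimes n}$ in place of $T_\rho$.
\end{lemma}

\begin{proof}
Let $E_j$ trace out the $j$th factor and replace it by $\sigma$. Let $T_j=\rho\,\mathrm{id}+(1-\rho)E_j$ and $F(\omega)=D_q(\omega\|\sigma^{\otimes n}\otimes\tau)$. Since $D_q$ is additive under tensor products, $F(\prod_{j\notin S}E_j\omega)=D_q(\omega_{SR}\|\sigma^{\otimes S}\otimes\tau)$. Absorbing the other factors into the reference system, the case $n=1$ gives
\[
F(T_j\omega)\le\lambda F(\omega)+(1-\lambda)F(E_j\omega)
\]
for every state $\omega$. Operators on different factors commute, so applying this for $j=1,\dots,n$ in turn proves~\eqref{eq:main}.

For the second statement, apply~\eqref{eq:K1} in coordinate $j$ and Hölder's inequality in the other coordinates. This gives $\|K_jf\|_q\le\|f\|_q^\lambda\|E_jf\|_q^{1-\lambda}$, where $E_j$ now averages out coordinate $j$. Take logarithms and iterate as before.
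\end{proof}

\section{The inequality for quantum states}\label{sec:quantum}

\subsection{Reduction to a bounded random variable}\label{sec:reduction}

Let $n=1$ and $1<q<\infty$. Put $G=(\sigma\otimes\tau)^{\frac{1-q}{2q}}$ and
\[
A=G\omega G\;,\qquad B=G(\sigma\otimes\omega_R)G=\sigma^{1/q}\otimes B_0\;,\qquad\Delta=A-B\;,
\]
where $B_0=\tau^{\frac{1-q}{2q}}\omega_R\tau^{\frac{1-q}{2q}}$. Since $\tr B^q=\tr B_0^q$, inequality~\eqref{eq:main} reads
\begin{equation}\label{eq:trace}
\tr(B+\rho\Delta)^q\le(\tr A^q)^\lambda(\tr B^q)^{1-\lambda}\;.
\end{equation}
Write $\delta_i=\mu(i)^{1/q}$. Both $\sum_i\delta_i^{q-1}A_{ii}$ and $\sum_i\delta_i^{q-1}B_{ii}$ equal $B_0$. Together with Lemma~\ref{lem:index}, this gives
\begin{equation}\label{eq:AB}
0\le A\le kB\;,\qquad\sum_{i\in\Omega}\delta_i^{q-1}\Delta_{ii}=0\;.
\end{equation}
In particular, $\tr(B^{q-1}\Delta)=0$.

We use the main theorem of~\cite{Hei23}, applied to the function $t\mapsto t_+^q$ and with a constant absorbed into the measure.

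\begin{theorem}[Heinävaara]\label{thm:hei}
For Hermitian matrices $A,B$ of the same size and $q>0$, there is a positive measure $\nu$ on $\mathbb R^2$ such that, for all real $s,t$,
\[
\tr(sA+tB)_+^q=\int(sa+tb)_+^q\,d\nu(a,b)\;.
\]
\end{theorem}

Taking $(s,t)=(-1,0)$ and $(s,t)=(1,-k)$ shows that $0\le a\le kb$ holds $\nu$-almost everywhere. Let $X$ be the random variable $a/b-1$ under the probability measure $b^q\,d\nu/\tr B^q$. Then $-1\le X\le\alpha$ and
\begin{equation}\label{eq:X}
\tr(B+t\Delta)^q=\tr B^q\cdot\EE(1+tX)^q\qquad(-1/\alpha\le t\le1)\;.
\end{equation}
Differentiating at $t=0$ gives $\EE X=0$. Our goal~\eqref{eq:trace} has become
\begin{equation}\label{eq:goal}
\EE(1+\rho X)^q\le\big(\EE(1+X)^q\big)^\lambda\;.
\end{equation}

\subsection{The base case for $q\ge2$}

The following inequality is from~\cite{AHO25}. The first step of the proof below, a comparison with a two-point law having the same first and $q$th moments, is familiar from sharp Rosenthal inequalities~\cite{IS01}.

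\begin{lemma}\label{lem:large}
Let $2\le q<\infty$ and $0\le\rho\le1$. Every mean-zero $X\in[-1,\alpha]$ satisfies~\eqref{eq:goal} with $\lambda=L_q(k,\rho)/\ln k$.
\end{lemma}

\begin{proof}
Let $Z=1+X$ and $\kappa=(\EE Z^q)^{1/(q-1)}\in[1,k]$. Then $\kappa$ is the $L^{q-1}$ norm of $Z$ under the probability measure with density $Z$. Minkowski's inequality in that space gives
\begin{align*}
\EE(1+\rho X)^q&=(1-\rho)^q+q\int_0^\rho\EE\big[Z(1-\rho+sZ)^{q-1}\big]\,ds\\
&\le(1-\rho)^q+q\int_0^\rho(1-\rho+s\kappa)^{q-1}\,ds=:N(\kappa)\;.
\end{align*}
Sums, positive powers and integrals of log-convex functions are log-convex. So $\ln N(\kappa)$ is convex in $\ln\kappa$. Moreover, $N(1)=1$ and $\ln N(k)=(q-1)L_q(k,\rho)$. Therefore
$\ln N(\kappa)\le\frac{\ln\kappa}{\ln k}\ln N(k)=\lambda\ln\EE Z^q$.
\end{proof}

\subsection{The base case for $1<q<2$}

In this subsection, $\phi(x)=(1+x)^q-1-qx$.

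\subsubsection{The moment inequalities}

\begin{proposition}\label{prop:moments}
For $1<q<2$, the random variable $X$ of Section~\ref{sec:reduction} satisfies~\eqref{eq:moments}.
\end{proposition}

\begin{proof}
For $s>0$ let
\[
W(s)=(B+s)^{-1/2}\,\Delta\,(B+s)^{-1/2}\in\cA\otimes R\;.
\]
By~\eqref{eq:AB}, its spectrum lies in $[-1,\alpha]$. Also $\|W(s)\|\le\|\Delta\|/s$. For a matrix-valued function $F$ on $(0,\infty)$, write
\[
\langle F\rangle=\int_0^\infty\tr F(s)\,s^{q-1}\,ds\;.
\]
Since $q<2$, we have $\langle W^2\rangle<\infty$.

\medskip\noindent\emph{Step 1: the moments of $X_\pm$ are proportional to those of $W_\pm$.}
By scaling and differentiation, there is $C>0$ such that for all $z\ge0$,
\[
z^q=C\int_0^\infty\Big(\frac zs-\ln\Big(1+\frac zs\Big)\Big)s^{q-1}ds\;,\qquad
qz^{q-1}=C\int_0^\infty\Big(\frac1s-\frac1{z+s}\Big)s^{q-1}ds\;.
\]
Since $\det(B+s+t\Delta)=\det(B+s)\det(1+tW(s))$, it follows that for small $|t|$,
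\[
\tr(B+t\Delta)^q-\tr B^q-qt\tr(B^{q-1}\Delta)=C\,\big\langle tW-\ln(1+tW)\big\rangle\;.
\]
By~\eqref{eq:X}, the left side is $\tr B^q\cdot\EE\phi(tX)$. The $1\times1$ case of the same identity expresses $\phi(tX)$ as such an integral, with $X/(1+s)$ in place of $W(s)$. Comparing Taylor coefficients in $t$ gives
\begin{equation}\label{eq:transfer}
\langle h(W)\rangle=\tr B^q\int_0^\infty\EE h\Big(\frac X{1+s}\Big)s^{q-1}ds
\end{equation}
for $h(u)=u^m$ and all $m\ge2$. Each side of~\eqref{eq:transfer} is the integral of $h(u)/u^2$ against a finite measure on $[-1,\alpha]$ with no atom at zero. These two measures have the same moments, so they coincide. Thus~\eqref{eq:transfer} also holds for $h(u)=u_\pm^m$, that is,
\begin{equation}\label{eq:proportional}
\langle W_\pm^m\rangle=c_m\,\EE X_\pm^m\;,\qquad
c_m=\tr B^q\int_0^\infty\frac{s^{q-1}\,ds}{(1+s)^m}\in(0,\infty)\;.
\end{equation}

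\medskip\noindent\emph{Step 2: for every $\eps>0$,}
\begin{equation}\label{eq:hinge}
\langle(W-\alpha\eps)_+\rangle\le\langle(-W-\eps)_+\rangle\;.
\end{equation}
Let $P(s)$ be the spectral projection of $W(s)$ for the interval $(\alpha\eps,\infty)$. It is a direct sum of projections $P_I(s)$ over the blocks $I$. For $u>0$, let $z(u)\in R$ be the projection onto the range of $\sum_iP(\delta_iu)_{ii}$. Let $Z(s)$ be the diagonal projection with entries $Z(s)_{ii}=z(s/\delta_i)$. All these functions are measurable, are bounded, and vanish for large arguments.

If $v$ is in the range of $P(s)$, then $v_i$ is in the range of $P(s)_{ii}$, and hence in the range of $z(s/\delta_i)$. Therefore $P\le Z$.

For $i\in I$, the rank of $P(s)_{ii}$ is at most $\tr P_I(s)$. Changing variables and using $\delta_i^q=\mu(i)$, we get
\[
\langle Z\rangle=\sum_i\mu(i)\langle z\rangle=\langle z\rangle
\le\sum_I\sum_{i\in I}\int_0^\infty\tr P_I(\delta_iu)\,u^{q-1}du
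=\sum_I\sum_{i\in I}\frac{\langle P_I\rangle}{\mu(i)}\le k\langle P\rangle\;.
\]
So $\langle Z-P\rangle\le\alpha\langle P\rangle$.

Next, $W(\delta_iu)_{ii}=\delta_i^{-1}(B_0+u)^{-1/2}\Delta_{ii}(B_0+u)^{-1/2}$. The same change of variables and~\eqref{eq:AB} give
\[
\langle ZW\rangle=\int_0^\infty\tr\Big[z(u)(B_0+u)^{-1/2}\Big(\sum_i\delta_i^{q-1}\Delta_{ii}\Big)(B_0+u)^{-1/2}\Big]u^{q-1}du=0\;.
\]
Since $Z-P$ is a projection, we conclude that
\[
\langle(W-\alpha\eps)_+\rangle=\langle PW\rangle-\alpha\eps\langle P\rangle
\le\langle(Z-P)(-W-\eps)\rangle\le\langle(-W-\eps)_+\rangle\;.
\]

\medskip
Finally, multiply~\eqref{eq:hinge} by $m(m-1)\eps^{m-2}$ and integrate over $\eps>0$. The result is $\alpha^{1-m}\langle W_+^m\rangle\le\langle W_-^m\rangle$. By~\eqref{eq:proportional}, this is~\eqref{eq:moments}.
\end{proof}

\subsubsection{Reduction to multiples of $X_\alpha$}

\begin{proposition}\label{prop:small}
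Let $1<q<2$, $\alpha\ge1$, $-1/\alpha\le\rho\le1$ and $c>0$. Put $\xi(x)=\phi(\rho x)-c\phi(x)$. If $X\in[-1,\alpha]$ has mean zero and satisfies~\eqref{eq:moments}, then
\[
\EE\xi(X)\le\max_{0\le t\le1}\EE\xi(tX_\alpha)\;.
\]
\end{proposition}

\begin{proof}
By continuity, we may assume $-1/\alpha<\rho<1$ and $\rho\ne0$. Let $\bar c=\max(c,\rho^2)$ and
\[
\psi(s)=\bar c\,\phi(-s)-\phi(-\rho s)=\sum_{m\ge2}(-1)^m\binom qm(\bar c-\rho^m)s^m\qquad(0\le s\le1)\;.
\]
As $1<q<2$, all the coefficients are nonnegative, and they are positive for $m\ge3$. So $\psi''>0$ on $(0,1)$, and $\chi(s)=\psi(s)/s$ is strictly increasing. Define
\[
H(x)=\alpha\psi(x_+/\alpha)-\psi(x_-)=x_+\chi(x_+/\alpha)-x_-\chi(x_-)\;.
\]
Summing~\eqref{eq:moments} with these coefficients gives $\EE H(X)\le0$. Note also that a mean-zero variable $Y$ with two values $-b<0<a$ satisfies
\begin{equation}\label{eq:twopoint}
\EE H(Y)=\EE Y_+\cdot\big(\chi(a/\alpha)-\chi(b)\big)\;.
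\end{equation}

Let $Y$ maximize $\EE\xi(Y)$ among mean-zero variables in $[-1,\alpha]$ with $\EE H(Y)\le0$. A maximizer exists by weak compactness. The problem is linear in the law of $Y$, and by~\eqref{eq:twopoint} the inequality constraint can hold strictly. Hence there is a Lagrange multiplier $\theta\ge0$ such that $\theta\,\EE H(Y)=0$ and $Y$ maximizes the expectation of
\[
\zeta=\xi-\theta H
\]
among all mean-zero variables in $[-1,\alpha]$.

Let $\ell$ be a supporting line at $0$ of the concave envelope of $\zeta$. Then $\ell\ge\zeta$ and $\ell(0)=\EE\zeta(Y)=\EE\xi(Y)$. Thus $Y$ is supported on the \emph{contact points}, where $\ell=\zeta$. If $\ell(0)=0$, the proposition holds with $t=0$. So assume $\ell(0)>0$. Then $0$ is not a contact point, and $Y$ takes both signs. We show that $Y$ has the law of some $tX_\alpha$. Write $p=2-q>0$.

\medskip\noindent\emph{Case 1: $\theta\ge c/\bar c$.}
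The function
\[
\zeta(-s)=(1-c/\bar c)\,\phi(-\rho s)+(\theta-c/\bar c)\,\psi(s)
\]
is convex on $[0,1]$. So $\ell-\zeta$ is concave and nonnegative on $[-1,0]$. It is positive at $0$, hence on $(-1,0]$. The only negative value of $Y$ is therefore $-1$. Now $0=\EE H(Y)=\EE[Y_+(\chi(Y_+/\alpha)-\chi(1))]$, so the only positive value is $\alpha$.

\medskip\noindent\emph{Case 2: $\theta=0$.}
Here $\zeta''(x)$ has the sign of $\rho^2\big(\frac{1+x}{1+\rho x}\big)^p-c$, which is strictly increasing in $x$. Let $x_1<x_2$ be contact points. Since $\zeta\le\ell$, the function $\zeta$ is not strictly concave on $[x_1,x_2]$, and so $\zeta''(x_2)>0$. This is impossible at an interior contact point, so $x_2=\alpha$. Thus $Y$ has two values $-b$ and $\alpha$. By~\eqref{eq:twopoint}, $\EE H(Y)\le0$ forces $b=1$.

\medskip\noindent\emph{Case 3: $0<\theta<c/\bar c$.}
For $0<s<1$, the values $\zeta''(-s)$ and $\zeta''(\alpha s)$ are $q(q-1)$ times
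\begin{align*}
g_-(s)&=(1-\theta)\rho^2(1-\rho s)^{-p}-(c-\theta\bar c)(1-s)^{-p}\;,\\
g_+(s)&=\rho^2(1+\rho\alpha s)^{-p}+\tfrac{\theta\rho^2}\alpha(1-\rho s)^{-p}-c(1+\alpha s)^{-p}-\tfrac{\theta\bar c}\alpha(1-s)^{-p}\;,
\end{align*}
respectively. Both tend to $-\infty$ as $s\to1$. We count their zeros in $[0,1)$ with multiplicity, as in Descartes' rule of signs, using
\[
\frac d{ds}\Big[(1+\beta_0s)^p(1+\beta s)^{-p}\Big]=p(\beta_0-\beta)(1+\beta_0s)^{p-1}(1+\beta s)^{-p-1}\;.
\]
Applied to $g_+$ with $\beta_0=\alpha$, this operation removes the third term and keeps the signs of the others. Divide by the common positive factor and apply it again, with exponent $p+1$ and $\beta_0=-1$. This removes the fourth term. The two remaining terms have the same sign, since $\rho\alpha$ and $-\rho$ lie in $(-1,\alpha)$. By Rolle's theorem, $g_+$ has at most two zeros. One application shows that $g_-$ has at most one.

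If $c\ge\rho^2$, then $\zeta''(-s)=-(1-\theta)\psi''(s)<0$, and $\{g_+>0\}$ is an interval, possibly empty. If $c<\rho^2$, then $g_-(0)=g_+(0)=\rho^2-c>0$, so each of $g_\pm$ has exactly one zero. The function $\zeta$ is continuously differentiable at $0$. In both situations, therefore, $\zeta$ is strictly convex on an open interval $J$, possibly empty, and strictly concave on each component of its complement.

Between any two contact points there is a point of $J$, and no contact point lies in $J$. So there are at most two contact points, and $Y$ has two values $-b<0<a$. Since $\EE H(Y)=0$, equation~\eqref{eq:twopoint} gives $a=\alpha b$. Thus $Y$ has the law of $bX_\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:induction} we may take $n=1$. The case $\rho=0$ is trivial. For $2\le q<\infty$ and $\rho>0$, Lemma~\ref{lem:large} proves~\eqref{eq:main} with the constant $L_q(k,\rho)/\ln k$. The case $q=\infty$ follows by taking a limit.

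Let $1<q<2$ and $\rho\ne0$, and let $\lambda\in(0,1]$ be given by~\eqref{eq:lambda}. Put $N=\EE(1+X)^q$ and $c=\lambda N^{\lambda-1}$, so that $u\mapsto u^\lambda-cu$ is maximal at $u=N$. Let $N_t=\EE(1+tX_\alpha)^q=e^{(q-1)L_q(k,t)}$. By the definition of $\lambda$, we have $N_{\rho t}\le N_t^\lambda$ for $0\le t\le1$. Propositions~\ref{prop:moments} and~\ref{prop:small} give
\[
\EE(1+\rho X)^q-cN\le\max_{0\le t\le1}(N_{\rho t}-cN_t)\le\max_{0\le t\le1}(N_t^\lambda-cN_t)\le N^\lambda-cN\;.
\]
This is~\eqref{eq:goal}.

For the endpoints $q=1$ and $q=2$, use Taylor's formula:
\[
N_t=1+q(q-1)t^2\,\EE\Big[X_\alpha^2\int_0^1(1-v)(1+vtX_\alpha)^{q-2}dv\Big]\;.
\]
The inner integrand lies in $[0,1]$. Hence $L_q(k,t)/t^2$ extends to a positive continuous function of $(q,t)\in[1,2]\times[-1/\alpha,1]$. So $\lambda(q,k,\rho)$ is continuous in $q\in[1,2]$, and the endpoints follow by taking limits.

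It remains to prove optimality. Let $I$ be a block attaining the maximum in~\eqref{eq:index}, let $R$ be the algebra of matrices on $\mathbb C^I$, and put
\[
\tau=\mathrm{diag}\Big(\frac1{k\mu(i)}\Big)_{i\in I}\;,\qquad
v=\sum_{i\in I}\frac{e_i\otimes e_i}{\sqrt{k\mu(i)}}\;,\qquad
\omega_t=t\,vv^*+(1-t)\,\sigma\otimes\tau\;.
\]
The marginal of $\omega_t$ on $R$ is $\tau$, so $T_\rho\omega_t=\omega_{\rho t}$. The unit vector $v$ is an eigenvector of $\sigma\otimes\tau$ with eigenvalue $1/k$, so $D_q(\omega_t\|\sigma\otimes\tau)=L_q(k,t)$. For these states, \eqref{eq:main} reads $L_q(k,\rho t)\le\lambda L_q(k,t)$. Every valid constant is therefore at least~\eqref{eq:lambda}.

For $q\ge2$ and $\rho\ge0$, the constant $L_q(k,\rho)/\ln k$ is valid and is the value of the ratio in~\eqref{eq:lambda} at $t=1$. So it equals the supremum. Finally, if the blocks are singletons, then the system $R$ just constructed is trivial.
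\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Restrict $R$ to the support of $\omega_R$, and take $\tau=\omega_R$ in Theorem~\ref{thm:main}. The states $\omega_t$ show optimality. Moreover, $\lambda(1,k,\rho)\le\rho^a$ holds for all $\rho\in(0,1)$ exactly when $t^{-a}L_1(k,t)$ is nondecreasing on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:codes}]
Let $\omega$ be maximally entangled between the range of $\Pi$ and a reference system of dimension $\tr\Pi$. Let $\sigma$ and $\tau$ be maximally mixed. In the expansion $\omega=d^{-n}\sum_PP\otimes\omega_P$, we have $\tr(\omega_P^*\omega_P)=b(P)/\tr\Pi$. The operator $T_\rho$ multiplies the term of $P$ by $\rho^{|\supp P|}$, and passing to $\omega_{SR}$ keeps the terms with $\supp P\subseteq S$. By orthogonality of the Pauli operators, the claim is~\eqref{eq:main} for $q=2$, $k=d^2$ and $\rho=\sqrt z$.
\end{proof}

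\section{Negative correlations and other channels}\label{sec:channels}

The last sentence of Theorem~\ref{thm:channels} follows from Lemma~\ref{lem:induction}. We prove the two parts in turn.

\subsection{Proof of Theorem~\ref{thm:channels} for $q\ge2$}

Fix $0<\lambda<1$. For $p\ge1$ and nonzero $f\ge0$, define
\[
\Phi_p(f)=\frac{\EE(Kf)^p}{(\EE f^p)^\lambda(\EE f)^{p(1-\lambda)}}\;,\qquad C(p)=\max_f\Phi_p(f)\;.
\]
The ratio is scale invariant, so the maximum is attained at a density. The function $C$ is continuous, and $C(p)\ge1=C(1)$.

The boundary theorem of~\cite{VEG26} corresponds to the case $C(q)=1$ of the next lemma. We need arbitrary $C(q)$ in order to pass to a face of the simplex. The comparison of three orders in the proof is adapted from that paper.

\begin{lemma}\label{lem:boundary}
For every channel and $2\le q<\infty$, a maximizer of $\Phi_q$ with full support is constant.
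\end{lemma}

\begin{proof}
Let $p>1$, let $f$ be a density maximizing $\Phi_p$, and put $g=Kf$. If $h\ge0$ vanishes outside the support of $f$, then differentiating in the direction $h$ gives
\[
\frac{\EE[g^{p-1}Kh]}{\EE g^p}=\lambda\,\frac{\EE[f^{p-1}h]}{\EE f^p}+(1-\lambda)\EE h\;.
\]
By the weighted AM--GM inequality,
\begin{equation}\label{eq:amgm}
\EE[g^{p-1}Kh]\ge C(p)\,(\EE[f^{p-1}h])^\lambda(\EE h)^{1-\lambda}\;,
\end{equation}
with strict inequality unless $\EE[f^{p-1}h]=\EE f^p\cdot\EE h$.

Let $p_1>p$ be close enough to $p$ that $p_0=(p-1)p_1/(p_1-1)$ lies in $[1,p)$. Take $h=f^{p_0/p_1}$, so that $f^{p-1}h=h^{p_1}=f^{p_0}$. By Hölder's inequality and the definition of $C$,
\[
\EE[g^{p-1}Kh]\le(\EE g^{p_0})^{1-1/p_1}\|Kh\|_{p_1}
\le C(p_0)^{1-1/p_1}C(p_1)^{1/p_1}(\EE f^{p_0})^\lambda(\EE h)^{1-\lambda}\;.
\]
Hence $C(p)\le C(p_0)^{1-1/p_1}C(p_1)^{1/p_1}$. It follows that the largest maximizer of $C$ on $[1,q]$ is not in $(1,q)$. Since $C(q)\ge C(1)$, it is $q$. In particular, $C(q-1)\le C(q)$.

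Now let $p=q$, and suppose that $f$ has full support and is not constant. Then
$\EE f^q-\EE f^{q-1}=\EE[(f^{q-1}-1)(f-1)]>0$.
So~\eqref{eq:amgm} is strict for $h=1$. This says $\Phi_{q-1}(f)>C(q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:channels}(a)]
Let $f$ maximize $\Phi_q$, and let $B$ be its support. Reweight the joint law of $(U,V)$ in proportion to $1_B(U)\,\pi(B)^{q-1}$. Since the channel is $q$-balanced, the new input law is $\mu(\cdot\mid B)$. The new output law has density proportional to $\pi(B)^q$ with respect to the old one. The new posterior is $\pi(x)/\pi(B)$ for $x\in B$.

For $h$ supported in $B$, the new operator is therefore $K'h=Kh/\pi(B)$. The $q$th moment of $K'h$ under the new law is a fixed multiple of $\EE(Kh)^q$. So on such functions the ratio $\Phi_q$ of the new channel is a fixed multiple of the old one. Thus $f$ is a maximizer with full support for the new channel. By Lemma~\ref{lem:boundary}, $f$ is a multiple of $1_B$.

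Let $\lambda^*=\max_AQ(u_A)\le\eta_q\le1$. If $\lambda^*=1$ there is nothing to prove. Otherwise, take any $\lambda\in(0,1)$ with $\lambda\ge\lambda^*$. Then $\Phi_q\le1$ on indicators, so $C(q)=1$, and only multiples of indicators attain this value. Both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:channels} for $1<q\le2$}

Assume that the channel is neutral, and let $r=q-1\in(0,1]$. Put $w_x=\pi(x)/\mu(x)$. Neutrality says that $w_x-w_{x'}$ has conditional mean zero given $(\pi(z))_{z\ne x,x'}$. For a positive function $f$, let
\[
\gamma_x=\EE[w_x(Kf)^r]\;,\qquad\text{so that}\qquad
\frac{\partial}{\partial f(x)}\EE(Kf)^q=q\mu(x)\gamma_x\;.
\]
If $f(x)=f(x')$, then $Kf$ is a function of $(\pi(z))_{z\ne x,x'}$, and so $\gamma_x=\gamma_{x'}$. We show that $\gamma_x$ is convex as a function of $f(x)^r$.

\begin{lemma}\label{lem:three}
If a positive function $f$ has values $f_1>f_2>f_3$ at three points labelled $1,2,3$, then
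\[
\frac{\gamma_1-\gamma_2}{f_1^r-f_2^r}\ge\frac{\gamma_2-\gamma_3}{f_2^r-f_3^r}\;.
\]
\end{lemma}

\begin{proof}
Condition on $(\pi(z))_{z\notin\{1,2,3\}}$, and write $\mathbb E'$ for the conditional expectation. It suffices to prove the inequality with $\mathbb E'$ in the definition of $\gamma$. The sum $\pi(1)+\pi(2)+\pi(3)$ is now fixed, and we may assume that it is positive. Then $Kf=\sum_{i=1}^3\pi(i)(f_i+c)$ for a constant $c\ge0$.

For $h\in(0,\infty)^3$, put $g=\sum_{i=1}^3\pi(i)h_i$. When $h_i>h_j$, define
\[
\Gamma_{ij}(h)=\frac{\mathbb E'[(w_i-w_j)g^r]}{h_i^r-h_j^r}\;.
\]
This is invariant under scaling $h$. Let $l$ be the third index. Given $\pi(l)$, both $w_i-w_j$ and $g$ are increasing functions of $\pi(i)$, and the first has mean zero. By Chebyshev's association inequality,
\[
\mathbb E'[(w_i-w_j)g^r]\ge0\;,\qquad\mathbb E'[\pi(l)(w_i-w_j)g^{r-1}]\le0\;.
\]
So $\Gamma_{ij}$ is nonnegative, and it is nonincreasing in $h_l$.

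For $a,b\ge0$, write $\Gamma_{ij}(a,b)$ for the value at $h=(e^{a+b},e^b,1)$. Then $\Gamma_{23}$ is nonincreasing in $a$, and $\Gamma_{12}$ is nondecreasing in $b$. For fixed $a+b$, the function $\Gamma_{13}$ is nonincreasing in $b$. When two coordinates of $h$ coincide, neutrality gives
\begin{equation}\label{eq:walls}
\Gamma_{13}(0,b)=\Gamma_{23}(0,b)\;,\qquad\Gamma_{13}(a,0)=\Gamma_{12}(a,0)\;.
\end{equation}
For $a,b>0$, the value $\Gamma_{13}$ is a convex combination of $\Gamma_{12}$ and $\Gamma_{23}$.

We claim that $\Gamma_{12}\ge\Gamma_{13}\ge\Gamma_{23}$ for all $a,b>0$. It suffices to compare the outer two terms. By continuity, we may assume that $a$ and $b$ are integer multiples of one positive number. We then induct on $a+b$, following Euclid's algorithm. If $b\ge a$, then
\[
\Gamma_{23}(a,b)\le\Gamma_{23}(0,b)=\Gamma_{13}(0,b)\le\Gamma_{13}(a,b-a)\le\Gamma_{12}(a,b-a)\le\Gamma_{12}(a,b)\;.
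\]
If $a>b$, then
\[
\Gamma_{12}(a,b)\ge\Gamma_{12}(a,0)=\Gamma_{13}(a,0)\ge\Gamma_{13}(a-b,b)\ge\Gamma_{23}(a-b,b)\ge\Gamma_{23}(a,b)\;.
\]
In each line the third inequality is the induction hypothesis, or~\eqref{eq:walls} if $a=b$. This proves the claim.

Now take $h_i=f_i+c$. The map $F\mapsto(F^{1/r}+c)^r$ has derivative $(1+cF^{-1/r})^{r-1}$, so it is increasing and convex. Therefore
\[
\frac{h_1^r-h_2^r}{f_1^r-f_2^r}\ge\frac{h_2^r-h_3^r}{f_2^r-f_3^r}>0\;.
\]
Multiplying this by $\Gamma_{12}\ge\Gamma_{23}\ge0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:channels}(b)]
By continuity, it suffices to bound $Q(f)$ for a positive density $f$ with a unique maximum point $x$. Suppose that $f$ takes at least three values. Let $f_1>f_2>f_3$ be the largest three, and let $m_1,m_2,m_3$ be the measures of their level sets. Move these values according to
\[
m_1\dot f_1=f_2^r-f_3^r\;,\qquad m_2\dot f_2=f_3^r-f_1^r\;,\qquad m_3\dot f_3=f_1^r-f_2^r\;.
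\]
This preserves $\EE f$ and $\EE f^q$. By Lemma~\ref{lem:three}, the derivative of $\EE(Kf)^q$ is
\[
q\big[(\gamma_1-\gamma_2)(f_2^r-f_3^r)-(\gamma_2-\gamma_3)(f_1^r-f_2^r)\big]\ge0\;.
\]
The value $f_1$ increases and stays below $1/m_1$. The value $f_2$ decreases, and $f_3$ increases at a rate bounded away from zero. So $f_2$ and $f_3$ meet in finite time.

We have reduced the number of values without decreasing $Q$, and $x$ is still the unique maximum point. Repeating the step leads to a density of the form $1-t+tu_{\{x\}}$.
\end{proof}

\subsection{Two counterexamples}

\begin{example}\label{ex:channel}
Indicators are not extremal for every channel. Let $q=2$, let $U$ be uniform on four points, and let $V$ be a bit that equals $1$ with respective probabilities $1,\frac34,\frac14,0$. For a density $f$ we have $\|Kf\|_2^2=1+(\EE[zf])^2$, where $z=(1,\frac12,-\frac12,-1)$. The largest values of $Q(u_A)$ for $|A|=1,2,3$ are
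\[
\tfrac12\;,\qquad\log_2\tfrac{25}{16}\approx0.64\;,\qquad\log_{4/3}\tfrac{10}9\approx0.37\;.
\]
The middle value is attained at $(2,2,0,0)$. Passing to $(2+\eps,2-\eps,0,0)$ increases $\|Kf\|_2$ to first order in $\eps$, and $\|f\|_2$ only to second order. Hence $\eta_2>\max_AQ(u_A)$.
\end{example}

\begin{example}\label{ex:negative}
Let $q=3$ and $\rho=-\frac13$. The values of $L_3(\kappa,\rho)/\ln\kappa$ at $\kappa=\frac43,2,3,4$ are
\[
\log_{16/9}\tfrac{272}{243}\approx0.196\;,\quad
\log_4\tfrac43\approx0.208\;,\quad
\log_9\tfrac{43}{27}\approx0.212\;,\quad
\log_4\tfrac43\approx0.208\;.
\]
By Corollary~\ref{cor:negative}, the optimal constant for the uniform distribution on four points is $\log_4\frac43$. The distribution $(\frac14,\frac13,\frac5{12})$ has the same $\mu^*$ and a strictly larger constant.

Now keep $\mu$ uniform on four singleton blocks. Let $v_1,\dots,v_4\in\mathbb R^3$ be unit vectors forming a regular tetrahedron, and let $\omega=\frac14\sum_ie_ie_i^*\otimes v_iv_i^*$. Then $\tau=\omega_R$ is maximally mixed, and $\omega$ is a normalized projection of rank $4$ in dimension $12$. For this state, \eqref{eq:main} requires $\lambda\ge L_3(3,\rho)/\ln3=\log_9\frac{43}{27}$. So outside the range of Theorem~\ref{thm:main}, a quantum reference system can increase the optimal constant of a classical alphabet.
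\end{example}

\end{document}
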